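\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iQ}{\int_Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{On the Navier--Stokes--Fourier system with temperature-dependent
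viscosity and no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider an incompressible heat-conducting fluid in a bounded
three-dimensional domain, with viscosity and conductivity depending on the
temperature. Large-data weak solutions obeying the local balance of total
energy and the entropy inequality are known for periodic and for slip
boundary conditions. For a fluid that adheres to the wall the problem has
remained open, because the pressure, which enters the energy flux, was not
known to be a function. We show that the entropy inequality itself removes
this obstacle. It gives the viscosity a quarter of a time derivative on the
wall, and this is enough to control the wall shear stress by a boundary layer
construction. As a result, for bounded viscosities that are Lipschitz
functions of the logarithm of the temperature, every weak solution satisfying
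the entropy inequality has a pressure in $L^1(0,T;L^s(\Omega))$ for all
$s<3/2$. Global existence for the energy-entropy formulation with no-slip
conditions follows, with no restriction on the size of the data or on the
oscillation of the viscosity.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded domain with smooth boundary $\Gamma$,
and let $T>0$ be arbitrary. The velocity $\bu$, the pressure $p$ and the
absolute temperature $\theta$ of an incompressible Newtonian fluid with unit
density and specific heat satisfy, in $Q:=(0,T)\times\Omega$,
\begin{align}
 &\dive\bu=0,\label{m1}\\
 &\bu_t+\bu\cdot\nabla\bu+\nabla p=\dive\bS,\qquad
   \bS=2\nu(\theta)D\bu,\label{m2}\\
 &\theta_t+\bu\cdot\nabla\theta-\dive(\kappa(\theta)\nabla\theta)
   =\bS:D\bu.\label{m3}
\end{align}
Here $D\bu$ is the symmetric gradient, $\nu$ is the viscosity and $\kappa$
is the heat conductivity. We assume that the fluid sticks to a thermally
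insulated wall:
\begin{equation}\label{bc}
 \bu={\bf 0},\qquad\partial_{\bn}\theta=0\qquad\text{on }\Sigma:=(0,T)\times\Gamma.
\end{equation}

The source in \eqref{m3} is bounded only in $L^1(Q)$ and is not weakly
continuous. A successful remedy is to replace \eqref{m3} by two statements
that are stable under weak limits: the local conservation of total energy and
an inequality for the production of entropy. For \eqref{m1}--\eqref{m3} this
was done by {\sc Feireisl} and {\sc M\'alek} \cite{FM} in the periodic case,
and by {\sc Bul\'\i\v cek}, {\sc Feireisl} and {\sc M\'alek} \cite{BFM} with
Navier's slip condition. The method has since been applied to more complex
fluids \cite{BMR,FFRS}. Our starting point is its use by {\sc Eleuteri},
{\sc Rocca} and {\sc Schimperna} \cite{ERS} for two-phase flows.

The flux of total energy contains $p\bu$, so this formulation needs an
estimate for the pressure. If the fluid may slip, one tests \eqref{m2} with
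gradients and finds $p\in L^{5/3}(Q)$. Gradients are not admissible under
\eqref{bc}. This is the reason for the boundary conditions chosen in
\cite{BFM,BMR}, and the question is recorded as open in
\cite[Subsec.~2.6]{ERS}.

Let us recall what is known in the no-slip case. For constant viscosity the
pressure is integrable by maximal regularity \cite{SvW}. Maximal regularity
extends to continuous viscosities \cite{BP}, but no continuity of
$\nu(\theta)$ is available for weak solutions. If $\bS$ is regarded merely as
an element of $L^2(Q)$, the pressure is in general only a distribution in
time; see \cite{Sim99,KS}. {\sc Wolf} \cite{Wolf} showed how to work with such
a pressure, writing its bad part as the time derivative of a harmonic
function. The existence results for temperature-dependent viscosity and
no-slip conditions accordingly leave out the local energy balance. The heat
equation holds with a defect measure \cite{Nau}, or as an inequality
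accompanied by a global energy inequality \cite{YZ}. The local balance has
been obtained for threshold conditions \cite{MZ}, which let the fluid slip as
soon as the wall stress is large. Slip conditions are also retained in the
recent work \cite{AMP}. To our knowledge, the integrability of the pressure
for \eqref{m1}--\eqref{bc} has remained open.

In this paper we prove it, for bounded viscosities with $\theta\nu'(\theta)$
bounded, and we deduce global existence for the energy-entropy formulation.
The entropy inequality plays a new role: it is what makes the energy balance
meaningful. The troublesome part of the pressure is determined by the shear
stress on the wall. At time frequency $\delta^{-2}$ this stress is produced
in a layer of width $\delta$, and the energy estimate bounds it only by
$\delta^{-1/2}e_\delta$, where $(e_\delta)$ is square summable over dyadic
$\delta$. We test the momentum equation with an oscillating boundary layer
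whose width follows the local viscosity. The leading terms cancel, and we
gain a factor equal to the mean oscillation of $\nu(\theta)$ in the layer.
The entropy inequality bounds this oscillation by $\delta^{1/2}c_\delta$, with
$(c_\delta)$ again square summable. The powers of $\delta$ balance exactly,
and the pressure is controlled by $\sum c_\delta e_\delta<\infty$.

Several ingredients are borrowed. The profile of the layer is that of Stokes'
oscillating plate, and solenoidal boundary correctors go back at least to
{\sc Kato} \cite{Kato}. The splitting of the pressure into a slip part and a
harmonic part is close to those in \cite{LLP,Wolf}. Measuring the oscillation
of a coefficient by a square function near the boundary is familiar from the
theory of elliptic measure \cite{KP}.

\paragraph{Plan of the paper.} Section~\ref{sec:model} recalls the balance
laws and fixes the notation. The assumptions, the weak formulation and the
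two main theorems are stated in Section~\ref{sec:main}.
Section~\ref{sec:bou} contains the approximation scheme and the a priori
bounds, including the regularity of the viscosity on the wall. The pressure
is estimated in Section~\ref{sec:pre}, and we pass to the limit in
Section~\ref{sec:wss}.

\section{Balance laws and notation}\label{sec:model}

\subsection{Balances for total energy and entropy}

Let $E:=\frac12|\bu|^2+\theta$ be the total energy and $\ell:=\log\theta$ the
entropy. For a smooth solution, adding \eqref{m3} to the product of
\eqref{m2} with $\bu$ gives
\begin{equation}\label{energy}
 E_t+\dive\big((E+p)\bu-\bS\bu-\kappa(\theta)\nabla\theta\big)=0,
\end{equation}
while dividing \eqref{m3} by $\theta$ gives
\begin{equation}\label{entropy}
 \ell_t+\bu\cdot\nabla\ell-\dive(\kappa(\theta)\nabla\ell)
 =\frac{\bS:D\bu}{\theta}+\kappa(\theta)|\nabla\ell|^2.
\end{equation}
Conversely, a smooth solution of \eqref{m1}, \eqref{m2} and \eqref{energy}
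solves \eqref{m3}.

\subsection{Functional setting and geometry of the wall}

Let $H$ and $V$ be the closures of the solenoidal fields of class
$C_c^\infty(\Omega)$ in $L^2$ and in $H^1$. We write $L^aL^b$ for
$L^a(0,T;L^b(\Omega))$. The symbol $\lesssim$ hides a constant that never
depends on the parameters $j$, $\delta$, $\eps$ used below. We fix an even
function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$.

Let $d$ be the distance from $\Gamma$ and $\bn$ the \emph{inner} normal. For
some $z_0>0$, the collar $\{d\le z_0\}$ has smooth coordinates
$x=y+z\bn(y)$, with $y\in\Gamma$ and $z=d(x)$. There we put $\bn=\nabla d$,
and $\nabla_y$ denotes differentiation in $y$ at fixed $z$. A field is
\emph{tangential} if it is orthogonal to $\bn$. For a function $F$ on $Q$ we set
\[
 \|F\|_z:=\Big(\int_0^T\!\!\int_\Gamma|F(t,y+z\bn(y))|^2\,dy\,dt\Big)^{1/2}.
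\]
We fix a small $\delta_0<\min\{1,z_0/8,\sqrt T\}$, let
$\delta_j:=2^{-j}\delta_0$, and define
\[
 e_j(F):=\delta_j^{1/2}\Big(\int_0^{z_0}\frac{\|F\|_z}{z+\delta_j}\,dz
 +\|F\|_{L^2(Q)}\Big).
\]

\begin{lem}\label{lem:hardy}
We have $\sum_je_j(F)^2\lesssim\|F\|_{L^2(Q)}^2$. If
$w\in L^2(0,T;H^1(\Omega))$ has trace $w_\Gamma$, then
\begin{equation}\label{hardy}
 \|w-w_\Gamma\|_z\le(z+\delta_j)\,\delta_j^{-1/2}e_j(\nabla w),\qquad 0<z<z_0.
\end{equation}
\end{lem}

\begin{proof}
Let $F_i$ be the $L^2$ norm of $F$ on $(0,T)\times\{\delta_{i+1}<d<\delta_i\}$.
The Cauchy--Schwarz inequality on each layer gives
$e_j(F)\lesssim\sum_i2^{-|i-j|/2}F_i+\delta_j^{1/2}\|F\|_{L^2(Q)}$, and we
conclude by Young's inequality for sequences. For \eqref{hardy}, use
$\|w-w_\Gamma\|_z\le\int_0^z\|\nabla w\|_{z'}\,dz'$.
\end{proof}

We shall use three classical facts about smooth bounded domains. Let
$1<m<\infty$, and let a bar denote the mean over $\Omega$.
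\begin{itemize}
\item[(E1)] The zero-mean solution $h_\xi$ of $\Delta h=\xi-\overline\xi$,
$\partial_\bn h=0$, satisfies $\|h_\xi\|_{W^{2,m}}\lesssim\|\xi\|_{L^m}$. The
Helmholtz projection is bounded in $L^m(\Omega)$ \cite{FuMo}.
\item[(E2)] If $h\in C^\infty(\overline\Omega)$ is harmonic, then
$\|\nabla h\|_{W^{k,m}(\Gamma)}\lesssim\|\partial_\bn h\|_{W^{k,m}(\Gamma)}$
for each $k\ge0$. Indeed, $\partial_\bn h\mapsto\nabla h|_\Gamma$ is a
pseudodifferential operator of order zero \cite[Ch.~7]{Tay}.
\item[(E3)] If $w\in C^\infty(\overline\Omega)$ is harmonic and $0<z\le z_0$, then
\[
 \|w\|_{L^2(\{d=z\})}+z\|\nabla w\|_{L^2(\{d=z\})}
 +\|\nabla w\|_{L^2(\{d>z_0\})}\lesssim\|w\|_{L^2(\Gamma)}.
\]
This follows by Schur's test from the bound $Cd(x)|x-y|^{-3}$ for the Poisson
kernel and the bound $C|x-y|^{-3}$ for its gradient.
\end{itemize}

\section{Main result}\label{sec:main}

\subsection{Assumptions on coefficients and data}\label{sec:hp}

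We assume that $\nu$ and $\kappa$ are continuous on $(0,\infty)$, with
\begin{equation}\label{hp1}
 0<\underline\nu\le\nu(\theta)\le\overline\nu,\qquad
 0<\underline\kappa\le\kappa(\theta)\le\overline\kappa,
\end{equation}
and that, for some $L>0$,
\begin{equation}\label{hp2}
 |\nu(\theta_1)-\nu(\theta_2)|\le L\,|\log\theta_1-\log\theta_2|
 \qquad\text{for all }\theta_1,\theta_2>0.
\end{equation}
Neither $L$ nor $\overline\nu/\underline\nu$ has to be small. An example is
the Arrhenius law $\nu(\theta)=\nu_0\exp(a/\max\{\theta,\theta_*\})$, with any
$\theta_*>0$. The initial data satisfy
\begin{equation}\label{hp3}
 \bu_0\in H,\qquad\theta_0>0\text{ a.e.},\qquad
 \theta_0,\ \log\theta_0\in L^1(\Omega),
\end{equation}
and we set $E_0:=\frac12|\bu_0|^2+\theta_0$.

\subsection{Weak formulation}

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{m1}--\eqref{bc} is a triple $(\bu,\theta,p)$
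with $\theta>0$ a.e.\ and
\begin{align}
 &\bu\in C_w([0,T];H)\cap L^2(0,T;V),\qquad\bu(0)=\bu_0,\label{reg1}\\
 &\ell=\log\theta\in L^\infty L^1\cap L^2(0,T;H^1(\Omega)),\label{reg2}\\
 &\theta\in L^\infty L^1\cap L^r(Q)\ \ \text{for }r<\tfrac53,\qquad
  \nabla\theta\in L^r(Q)\ \ \text{for }r<\tfrac54,\label{reg3}\\
 &p\in L^1(Q),\qquad d\,p\,\bu\in L^1(Q),\label{reg4}
\end{align}
which satisfies the following relations. The {\bf momentum balance}
\begin{equation}\label{wf1}
 \iQ\big(\bu\cdot\bphi_t+(\bu\otimes\bu-\bS):\nabla\bphi+p\dive\bphi\big)
 +\io\bu_0\cdot\bphi(0)=0
\end{equation}
holds for all $\bphi\in C_c^\infty([0,T)\times\overline\Omega;\RR^3)$
vanishing on $\Gamma$. The {\bf total energy balance}
\begin{equation}\label{wf2}
\begin{aligned}
 \iQ\big(E\psi_t+(E\bu-\bS\bu&-\kappa(\theta)\nabla\theta)\cdot\nabla\psi\big)\\
 &+\lim_{\eta\searrow0}\int_0^T\!\!\int_{\{d>\eta\}}p\,\bu\cdot\nabla\psi
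 +\io E_0\psi(0)=0
\end{aligned}
\end{equation}
holds for all $\psi\in C_c^\infty([0,T)\times\overline\Omega)$. The
{\bf entropy production inequality}
\begin{equation}\label{wf3}
\begin{aligned}
 \iQ\big(\ell\psi_t+(\ell\bu&-\kappa(\theta)\nabla\ell)\cdot\nabla\psi\big)
 +\io\psi(0)\log\theta_0\\
 &\le-\iQ\Big(\frac{\bS:D\bu}\theta+\kappa(\theta)|\nabla\ell|^2\Big)\psi
\end{aligned}
\end{equation}
holds for all such $\psi$ that are nonnegative.
\end{defn}

The existence of the limit in \eqref{wf2} is part of the definition. By
\eqref{reg4}, the pressure term is an ordinary Lebesgue integral whenever
$\nabla\psi$ vanishes on $\Gamma$. In particular, \eqref{energy} holds in the
sense of distributions with a locally integrable flux, and
$\io E(t)=\io E_0$ for a.e.\ $t$.

\subsection{Main existence theorem}

\begin{thm}\label{thm:main}
Under assumptions \eqref{hp1}--\eqref{hp3}, problem \eqref{m1}--\eqref{bc}
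has a weak solution in the sense of Definition~\ref{def:weak}. Moreover,
$p\in L^1(0,T;L^s(\Omega))$ for every $s<3/2$.
\end{thm}

The bound for the pressure does not depend on how the solution is
constructed.

\begin{thm}\label{thm:pre}
Assume \eqref{hp1}--\eqref{hp3}. Let $(\bu,\theta)$ satisfy \eqref{reg1},
\eqref{reg2} and \eqref{wf3}, and let \eqref{wf1} hold for solenoidal test
fields. Then \eqref{wf1} holds for all test fields vanishing on $\Gamma$,
with a pressure $p=p_N+q$ such that
\[
 p_N\in L^{5/3}(Q),\qquad q\in L^1(0,T;L^s(\Omega))\ \text{ for all }s<3/2,
 \qquad\Delta q=0.
\]
Moreover, $d\,p\,\bu\in L^1(Q)$.
\end{thm}

\begin{oss}
Theorem~\ref{thm:main} is weaker than its counterpart for slip conditions
\cite{BFM} in three respects. The boundary is assumed smooth, the viscosity
must satisfy \eqref{hp2}, and we do not prove that $p\bu$ is absolutely
integrable up to the wall. Assumption \eqref{hp2} is used only through
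Lemma~\ref{lem:wall}. Without it, the proof still yields \eqref{wf2} and
\eqref{wf3}, but $p$ is then a distribution and the pressure term in
\eqref{wf2} has to be read as the convergent series \eqref{limp}.
\end{oss}

\section{A priori bounds}\label{sec:bou}

\subsection{Approximate solutions}

We use retarded mollification, as in \cite{CKN}. Choose
$\bu_{0,\eps}\in V$ converging to $\bu_0$ in $H$. Choose smooth
$\theta_{0,\eps}>0$, constant near $\Gamma$, such that
$\theta_{0,\eps}\to\theta_0$ and $\log\theta_{0,\eps}\to\log\theta_0$ in
$L^1(\Omega)$. With these data and with \eqref{bc} we solve
\begin{align}
 &\partial_t\bu_\eps+\bv_\eps\cdot\nabla\bu_\eps+\nabla p_\eps=\dive\bS_\eps,
 \qquad\dive\bu_\eps=0,\qquad\bS_\eps=2\nu_\eps D\bu_\eps,\label{a1}\\
 &\partial_t\theta_\eps+\bv_\eps\cdot\nabla\theta_\eps
 -\dive(\kappa_\eps\nabla\theta_\eps)=\bS_\eps:D\bu_\eps.\label{a2}
\end{align}
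To define $\nu_\eps$ and $\kappa_\eps$, we extend $\nu(\theta_\eps)$ and
$\kappa(\theta_\eps)$ outside $Q$ by $\underline\nu$ and $\underline\kappa$,
and convolve with a nonnegative mollifier supported in
$\{\eps<t<2\eps,\ |x|<\eps\}$. To define $\bv_\eps$, we extend $\bu_\eps$ by
zero, convolve in time with a nonnegative mollifier supported in
$(\eps,2\eps)$, and project on the first $\lceil1/\eps\rceil$ eigenfunctions
of the Stokes operator.

These coefficients are smooth, and $\nu_\eps$, $\kappa_\eps$ obey the bounds
in \eqref{hp1}. Their values up to time $(k+1)\eps$ depend only on the
solution up to time $k\eps$. Hence \eqref{a1}--\eqref{a2} is solved in
finitely many linear steps. The Stokes problem with smooth positive
viscosity, right-hand side in $L^2$ and datum in $V$ has a unique solution
\[
 \bu_\eps\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega)),\qquad
 p_\eps\in L^2(0,T;H^1(\Omega)),\qquad\overline{p_\eps}=0.
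\]
This follows from the Galerkin method and the $H^2$ estimate for the
stationary problem; see \cite{Abe}. The source in \eqref{a2} is then
nonnegative and belongs to $L^{5/3}(Q)$. By linear parabolic theory
\cite{LSU}, $\partial_t\theta_\eps$ and $\nabla^2\theta_\eps$ belong to
$L^{5/3}(Q)$, and $\theta_\eps\ge\min\theta_{0,\eps}>0$.

This regularity justifies the computations leading to \eqref{energy} and
\eqref{entropy}. With $E_\eps:=\frac12|\bu_\eps|^2+\theta_\eps$ and
$\ell_\eps:=\log\theta_\eps$, we have
\begin{align}
 &\partial_tE_\eps+\dive\big(E_\eps\bv_\eps+p_\eps\bu_\eps-\bS_\eps\bu_\eps
 -\kappa_\eps\nabla\theta_\eps\big)=0,\label{a3}\\
 &\partial_t\ell_\eps+\dive\big(\ell_\eps\bv_\eps-\kappa_\eps\nabla\ell_\eps\big)
 =\frac{\bS_\eps:D\bu_\eps}{\theta_\eps}+\kappa_\eps|\nabla\ell_\eps|^2,
 \label{a4}
\end{align}
and both fluxes have zero normal component on $\Gamma$.

\subsection{Energy estimates}

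We test \eqref{a1} with $\bu_\eps$ and integrate \eqref{a3}. Since the
spectral projections are contractions in $H$ and in $V$, we obtain
\begin{equation}\label{b1}
 \|\bu_\eps\|_{L^\infty L^2\cap L^2(0,T;V)}
 +\|\bv_\eps\|_{L^\infty L^2\cap L^2(0,T;V)}
 +\|\theta_\eps\|_{L^\infty L^1}\le C.
\end{equation}
Thus $\bu_\eps$ and $\bv_\eps$ are bounded in $L^{10/3}(Q)\cap L^{8/3}L^4$,
and $\bv_\eps\cdot\nabla\bu_\eps$ is bounded in $L^1L^{3/2}\cap L^{5/4}(Q)$.

\subsection{Entropy estimates}

Integrating \eqref{a4} and using $\ell_\eps\le\theta_\eps$, we find
\begin{equation}\label{b2}
 \|\ell_\eps\|_{L^\infty L^1}+\|\ell_\eps\|_{L^2(0,T;H^1(\Omega))}
 +\iQ\frac{\bS_\eps:D\bu_\eps}{\theta_\eps}\le C.
\end{equation}

\subsection{Temperature estimates}

Following \cite{BG}, we test \eqref{a2} with $(1+\theta_\eps)^{-\lambda}$,
$0<\lambda<1$. Together with \eqref{b1}, this bounds
$(1+\theta_\eps)^{(1-\lambda)/2}$ in $L^\infty L^2\cap L^2(0,T;H^1(\Omega))$,
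and hence in $L^{10/3}(Q)$. Taking $\lambda$ small and using H\"older's
inequality, we get
\begin{equation}\label{b3}
 \|\theta_\eps\|_{L^r(Q)}\le C_r\ \ (r<5/3),\qquad
 \|\nabla\theta_\eps\|_{L^r(Q)}\le C_r\ \ (r<5/4).
\end{equation}

\subsection{Consequences}

\subsubsection{Time regularity of the velocity}

For a function $\xi$ on $Q$, extended by zero in time, we set
\[
 \|\xi\|_\cX:=\|\xi\|_{L^\infty L^2}+\|\xi\|_{L^2L^6}
 +\sup_{\tau>0}\tau^{-3/8}\|\xi(\cdot+\tau)-\xi\|_{L^2(\RR\times\Omega)},
\]
and we let $\cX$ be the space where this norm is finite. We claim that
\begin{equation}\label{b4}
 \|\bu_\eps\|_\cX\le C.
\end{equation}
Integrate \eqref{a1} over $(t,t+\tau)\subset(0,T)$ and test with
${\bf w}(t)=\bu_\eps(t+\tau)-\bu_\eps(t)$. This gives
\[
 \|{\bf w}(t)\|_{L^2}^2\le\|\nabla{\bf w}(t)\|_{L^2}\int_t^{t+\tau}
 \big(\|\bS_\eps\|_{L^2}+\|\bu_\eps\|_{L^4}\|\bv_\eps\|_{L^4}\big).
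\]
The integrand is bounded in $L^{4/3}(0,T)$. By Young's inequality the last
integral has norm $O(\tau^{3/4})$ in $L^2(0,T-\tau)$. Hence
$\int_0^{T-\tau}\|{\bf w}\|_{L^2}^2\lesssim\tau^{3/4}$. The two end intervals
contribute $O(\min\{\tau,T\})$, and \eqref{b4} follows.

\subsubsection{Regularity of the viscosity on the wall}

The next lemma extracts from the entropy inequality the information needed
for the pressure. We apply it to weak solutions, not to the approximations.

\begin{lem}\label{lem:wall}
Under the assumptions of Theorem~\ref{thm:pre}, the function $\nu(\theta)$
belongs to $L^2(0,T;H^1(\Omega))$, and its trace $\nu_\Gamma$ satisfies
\begin{equation}\label{wall}
 \int_0^T\!\!\int_0^T
 \frac{\|\nu_\Gamma(t)-\nu_\Gamma(t')\|_{L^2(\Gamma)}^2}{|t-t'|^{3/2}}\,dt\,dt'
 <\infty.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{hp1} and \eqref{hp2}, $\nu(\theta)$ is a bounded Lipschitz function
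of $\ell$. This gives the first assertion.

By \eqref{wf3}, the functional
\[
 \psi\mapsto-\iQ\big(\ell\psi_t+(\ell\bu-\kappa(\theta)\nabla\ell)\cdot\nabla\psi\big)
\]
is a nonnegative measure on $(0,T)\times\overline\Omega$. Taking $\psi$
independent of $x$, we see that its mass is at most
$2\|\ell\|_{L^\infty L^1}$. Since $\bu\cdot\nabla\ell\in L^1(Q)$, we conclude that
\begin{equation}\label{meas}
 \ell_t=\dive(\kappa(\theta)\nabla\ell)+\mathfrak m
 \quad\text{in }\mathcal D'(Q),\qquad|\mathfrak m|(Q)<\infty.
\end{equation}

Let $\delta=\delta_j$, $Q_j:=(0,T)\times\{2\delta<d<4\delta\}$ and
$a_j:=\|\nabla\ell\|_{L^2(Q_j)}$. For $y\in\Gamma$, the ball $B_y$ of centre
$y+3\delta\bn(y)$ and radius $\delta$ lies in $\{2\delta<d<4\delta\}$. Let
$\ell_j(t,y)$ be the average of $\ell(t)$ against a standard mollifier
supported in $B_y$.

We first compare $\ell_j$ with the trace $\ell_\Gamma$. For
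$2\delta<z<4\delta$, \eqref{hardy} gives
$\|\ell-\ell_\Gamma\|_z\lesssim\delta^{1/2}e_j(\nabla\ell)$. Moreover
$y+z\bn(y)\in B_y$. So the mean over these $z$ of $\|\ell-\ell_j\|_z^2$ is
bounded by
\[
 C\delta^{-4}\int_0^T\!\!\iint|\ell(t,x)-\ell(t,x')|^2\,dx\,dx'\,dt
 \lesssim\delta a_j^2,
\]
where we integrate over the pairs with $|x-x'|\le2\delta$ whose connecting
segment lies in the layer. Hence
\begin{equation}\label{w1}
 \|\ell_\Gamma-\ell_j\|_{L^2(\Sigma)}\lesssim
 \delta^{1/2}\big(e_j(\nabla\ell)+a_j\big).
\end{equation}

Next we test \eqref{meas} with the mollifier. A given $x$ belongs to $B_y$
only for $y$ in a set of area $O(\delta^2)$. Therefore $\partial_t\ell_j$ is
the sum of a function with $L^2(\Sigma)$ norm $\lesssim\delta^{-3/2}a_j$ and
a measure with mass $\lesssim\delta^{-1}|\mathfrak m|(Q_j)$. For
$0<\tau\le\delta^2$ we can thus write
$\ell_j(\cdot+\tau)-\ell_j=I_1+I_2$ on $(0,T-\tau)\times\Gamma$, with
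\[
 \|I_1\|_{L^2}\lesssim\delta^{1/2}a_j,\qquad
 \|I_2\|_{L^1}\lesssim\delta\,|\mathfrak m|(Q_j).
\]
As $\nu$ is bounded and Lipschitz in $\ell$, we have
\[
 |\nu_\Gamma(\cdot+\tau)-\nu_\Gamma|\lesssim
 |(\ell_\Gamma-\ell_j)(\cdot+\tau)|+|\ell_\Gamma-\ell_j|+|I_1|+\min\{1,|I_2|\}.
\]
Using \eqref{w1} and $\min\{1,|I_2|\}^2\le|I_2|$, we arrive at
\[
 \delta_j^{-1}\sup_{\tau\le\delta_j^2}\int_0^{T-\tau}
 \|\nu_\Gamma(t+\tau)-\nu_\Gamma(t)\|_{L^2(\Gamma)}^2\,dt
 \lesssim e_j(\nabla\ell)^2+a_j^2+|\mathfrak m|(Q_j).
\]
The sets $Q_j$ are disjoint, so by Lemma~\ref{lem:hardy} the right-hand side
is summable in $j$. Splitting \eqref{wall} according to$\delta_{j+1}^2<|t-t'|\le\delta_j^2$ concludes the proof.
\end{proof}

\section{Estimates for the pressure}\label{sec:pre}

This section concerns a linear problem. Let $\nu=\nu(t,x)$ be measurable with
$\underline\nu\le\nu\le\overline\nu$. Let
$\bu\in C_w([0,T];H)\cap L^2(0,T;V)$, $\bff\in L^1L^{3/2}$ and
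$\bS=2\nu D\bu$. For a smooth field $\bphi$ on $\overline Q$ we put
\[
 \Lambda(\bphi):=\iQ\big(\bu\cdot\bphi_t-\bS:\nabla\bphi+\bff\cdot\bphi\big)
 +\io\bu(0)\cdot\bphi(0)-\io\bu(T)\cdot\bphi(T).
\]
We assume that $\bu$ solves the Stokes system with force $\bff$, that is,
\begin{equation}\label{stokes}
 \Lambda(\bphi)=0\qquad\text{if }\dive\bphi=0\text{ and }\bphi|_\Gamma={\bf 0}.
\end{equation}
We abbreviate $e_j:=e_j(\nabla\bu)$ and
\[
 K:=\|\bu\|_{L^\infty L^2}+\|\nabla\bu\|_{L^2(Q)}+\|\bff\|_{L^1L^{3/2}}.
\]
The three terms of $\Lambda(\bphi)$ that contain no derivative of $\bphi$ are
bounded by $CK\sup_t\|\bphi(t)\|_{L^3}$. We call them the \emph{lower order
terms}. Since $\bu(t)$ is orthogonal to gradients,
\begin{equation}\label{grad}
 \Lambda(\nabla h)=\iQ\big(\bff\cdot\nabla h-\bS:\nabla^2h\big)
 \qquad\text{for all smooth }h.
\end{equation}

\subsection{The shear stress on the wall}

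If $\bA$ is a tangential field supported in the collar, then
\begin{equation}\label{curl}
 \curl(\bA\times\bn)=\partial_z\bA+\cR\bA,\qquad
 \cR\bA:=\bA\dive\bn-(\bA\cdot\nabla)\bn-\bn\dive\bA.
\end{equation}
Because $\bn\cdot\partial_z\bA=0$, the divergence of $\bA$ involves only
$\nabla_y\bA$. Thus $\cR\bA$ is a linear combination of $\bA$ and
$\nabla_y\bA$ with fixed smooth coefficients.

For a smooth tangential field $\bg$ on $[0,T]\times\Gamma$ we define
\[
 \cF(\bg):=\Lambda(\bphi),\qquad\text{where }\dive\bphi=0,\quad\bphi|_\Gamma=\bg.
\]
Such a $\bphi$ is constructed in the next proof, and the value does not
depend on its choice by \eqref{stokes}. Up to sign, $\cF$ is the shear stress
on the wall. We measure $\bg$ at scale $\delta$ by
\[
 |\bg|_\delta:=\sum_{k\le2,\,l\le1}\delta^{k+2l}
 \|\nabla_y^k\partial_t^l\bg\|_{L^2(\Sigma)},\qquad
 [\bg]_\delta:=\sup_{t\in[0,T]}\sum_{k\le1}\delta^k\|\nabla_y^k\bg(t)\|_{L^3(\Gamma)}.
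\]

\begin{lem}\label{lem:crude}
For $\delta=\delta_j$ we have
$|\cF(\bg)|\lesssim\delta^{-1/2}|\bg|_\delta\,e_j+\delta^{1/3}[\bg]_\delta K$.
\end{lem}

\begin{proof}
Take $\bA=z\chi(z/\delta)\bg(t,y)$ and $\bphi=\curl(\bA\times\bn)$. By
\eqref{curl}, $\bphi|_\Gamma=\bg$. Moreover $\bphi$ vanishes for $z>\delta$, and
\[
 \|\nabla\bphi\|_z\lesssim\delta^{-1}|\bg|_\delta,\qquad
 \|\bphi_t\|_z\lesssim\delta^{-2}|\bg|_\delta,\qquad
 \|\bphi(t)\|_{L^3}\lesssim\delta^{1/3}[\bg]_\delta.
\]
It remains to note that $\int_0^\delta\|\bS\|_z\,dz\lesssim\delta^{1/2}e_j$,
and that $\int_0^\delta\|\bu\|_z\,dz\lesssim\delta^{3/2}e_j$ by \eqref{hardy}.
\end{proof}

\subsection{Decomposition of the pressure}

Let $\cT:=C_c^\infty((0,T)\times\overline\Omega)$. For $\xi\in\cT$ we take
$h_\xi$ from (E1) and set $\bg_\xi:=\nabla h_\xi|_\Gamma$, which is
tangential. We define a functional $p=p_N+q$ on $\cT$ by
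\begin{equation}\label{defp}
 \langle p_N,\xi\rangle:=\iQ\big(\bS:\nabla^2h_\xi-\bff\cdot\nabla h_\xi\big),
 \qquad\langle q,\xi\rangle:=\cF(\bg_\xi).
\end{equation}
Let $\bphi\in\cT^3$ vanish on $\Gamma$ and put $\xi=\dive\bphi$. Then
$\bphi-\nabla h_\xi$ is solenoidal with boundary value $-\bg_\xi$. By
\eqref{grad},
\begin{equation}\label{mom}
 \Lambda(\bphi)+\langle p,\dive\bphi\rangle=0.
\end{equation}
Thus $p$ is the pressure. It is the only solution of \eqref{mom} that
vanishes on functions of time alone. Indeed, $\xi-\overline\xi$ is always the
divergence of such a $\bphi$, namely of $\nabla h_\xi$ minus a solenoidal
extension of $\bg_\xi$.

The part $p_N$ is the one that occurs for slip conditions. By (E1) it belongs
to $L^1L^2$. If $\bff=-\bv\cdot\nabla\bu$ with
$\bv\in L^\infty L^2\cap L^2(0,T;V)$, then
\begin{equation}\label{pN}
 \langle p_N,\xi\rangle=\iQ(\bS-\bu\otimes\bv):\nabla^2h_\xi,\qquad
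 \|p_N\|_{L^{5/3}(Q)}\lesssim\|\bS-\bu\otimes\bv\|_{L^{5/3}(Q)}.
\end{equation}

To study $q$ we split $\bg_\xi$, extended by zero in time, into dyadic
pieces. Let $L_j$ be the Fourier multiplier in time with symbol
$\chi(\delta_j^2\omega)$. For a function $a$ on $\Gamma$ let
\[
 M_ja(y):=\frac{\int_\Gamma\chi(|y-y'|^2/\delta_j^2)\,a(y')\,dy'}
 {\int_\Gamma\chi(|y-y'|^2/\delta_j^2)\,dy'}.
\]
On tangential fields, $M_j$ acts componentwise and is followed by the
projection on the tangent plane. The usual estimates for mollifiers read
\begin{equation}\label{moll}
\begin{aligned}
 &\delta_j^k\|\nabla_y^kM_j\bg\|_{L^m(\Gamma)}\lesssim\|\bg\|_{L^m(\Gamma)}
 &&(k\ge0,\ 1\le m\le\infty),\\
 &\|M_j\bg-\bg\|_{L^2(\Gamma)}+\delta_j^k\|\nabla_y^kM_j\bg\|_{L^2(\Gamma)}
 \lesssim\delta_j^{2/3}\|\bg\|_{H^{2/3}(\Gamma)}&&(k\ge1).
\end{aligned}
\end{equation}
For $j\ge1$ we write $(L_jM_j-L_{j-1}M_{j-1})\bg_\xi=\bg_j'+\bg_j''$, where
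\[
 \bg_j':=(L_j-L_{j-1})M_j\bg_\xi,\qquad
 \bg_j'':=L_{j-1}(M_j-M_{j-1})\bg_\xi,
\]
and we define
\[
 \langle q_0,\xi\rangle:=\cF(L_0M_0\bg_\xi),\qquad
 \langle q_j,\xi\rangle:=\cF(\bg_j'+\bg_j'').
\]

\begin{prop}\label{prop:series}
Each $q_j$ is harmonic in $x$, and $\|q_j\|_{L^\infty L^2}\le C_jK$. We have
$\langle q,\xi\rangle=\sum_j\iQ q_j\xi$ for $\xi\in\cT$, and
\begin{equation}\label{tail}
 \Big|\iQ q_j\xi\Big|\lesssim\delta_j^{1/6}K\|\xi\|_\cX
 \qquad\text{for all }\xi\in\cX.
\end{equation}
The constants depend on $\nu$ only through $\overline\nu$.
\end{prop}

\begin{proof}
The operator $L_jM_j$ maps $L^1(0,T;L^2(\Gamma))$ boundedly into
$C^3([0,T]\times\Gamma)$. So Lemma~\ref{lem:crude} and (E1) give
$|\langle q_j,\xi\rangle|\le C_jK\|\xi\|_{L^1L^2}$. This is the first bound,
and it extends the formula for $q_j$ to all $\xi\in L^1L^2$. If
$\xi=\Delta w$ with $w\in C_c^\infty(Q)$, then $\bg_\xi={\bf 0}$; hence $q_j$
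is harmonic. For $\xi\in\cT$ we have $L_jM_j\bg_\xi\to\bg_\xi$ in $C^3$, which
gives the series.

Now let $\|\xi\|_\cX\le1$. By (E1) and the trace theorem, $\bg_\xi$ is bounded
in $L^\infty(0,T;L^4(\Gamma))$ and in
$L^2(0,T;W^{5/6,6}(\Gamma))\subset L^2(0,T;H^{2/3}(\Gamma))$. Moreover,
$\|\bg_\xi(\cdot+\tau)-\bg_\xi\|_{L^2(\RR\times\Gamma)}\lesssim\tau^{3/8}$.
The kernel of $L_j-L_{j-1}$ has zero mean and width $\delta_j^2$. Together
with \eqref{moll}, this gives
\[
 |\bg_j'|_{\delta_j}\lesssim\delta_j^{3/4},\qquad
 |\bg_j''|_{\delta_j}\lesssim\delta_j^{2/3},\qquad
 [\bg_j']_{\delta_j}+[\bg_j'']_{\delta_j}\lesssim1.
\]
Since $e_j\lesssim K$, Lemma~\ref{lem:crude} yields \eqref{tail}.
\end{proof}

\subsection{The boundary layer estimate}

Estimate \eqref{tail} uses the time regularity of $\xi$. To prove that $q$ is
a function we must dispense with it, and we use the regularity of $\nu$
instead.

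\begin{prop}\label{prop:layer}
Assume in addition that $\nu\in L^2(0,T;H^1(\Omega))$ and that its trace
satisfies \eqref{wall}. Then, for $1<s<3/2$,
\[
 \sum_j\|q_j\|_{L^1L^s}<\infty.
\]
In particular, $q\in L^1(0,T;L^s(\Omega))$.
\end{prop}

\begin{proof}
Let $m=s/(s-1)>3$ and take $\xi\in\cT$ with $\|\xi\|_{L^\infty L^m}\le1$. By
(E1), $\bg:=\bg_\xi$ is bounded in $L^\infty(0,T;W^{1-1/m,m}(\Gamma))$. Hence
\begin{equation}\label{gb}
 \sup_t\big(\|\bg(t)\|_{L^\infty(\Gamma)}+\|\bg(t)\|_{H^{2/3}(\Gamma)}\big)\lesssim1.
\end{equation}
Fix $j\ge1$ and write $\delta=\delta_j$. As in the previous proof,
$|\cF(\bg_j'')|\lesssim\delta^{1/6}K$. We shall prove that
\begin{equation}\label{goal}
 |\cF(\bg_j')|\lesssim c_je_j+\delta^{1/3}K,
\end{equation}
where $(c_j)$ is a square summable sequence depending only on $\nu$. By
duality this gives $\|q_j\|_{L^1L^s}\lesssim c_je_j+\delta_j^{1/6}K$, which is
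summable by Lemma~\ref{lem:hardy}.

\smallskip\noindent{\sl Step 1: freezing the viscosity.} Define $c_j>0$ by
\[
\begin{aligned}
 c_j^2:={}&\delta^{-3}\int_0^T\!\!\iint_{|y-y'|\le\delta}
 |\nu_\Gamma(t,y)-\nu_\Gamma(t,y')|^2\\
 &+\delta^{-3}\iint_{|t-t'|\le\delta^2}
 \|\nu_\Gamma(t)-\nu_\Gamma(t')\|_{L^2(\Gamma)}^2
 +e_j(\nabla\nu)^2+\delta^{1/3}.
\end{aligned}
\]
The first term is summable in $j$ because
$\nu_\Gamma\in L^2(0,T;H^{1/2}(\Gamma))$. The second is summable by
\eqref{wall}, and the third by Lemma~\ref{lem:hardy}. The last term ensures
that $\delta^{2/3}\le\delta^{1/2}c_j$.

Extend $\nu_\Gamma$ by even reflection at $t=0$ and $t=T$. Let $b(t,y)$ be
the convolution in time of $M_j\nu_\Gamma$ with a nonnegative mollifier
supported in $(-\delta^2,\delta^2)$. Then
$\underline\nu\le b\le\overline\nu$. Both mollifiers reproduce constants, so
for $(k,l)\ne(0,0)$ we have
\begin{equation}\label{bb}
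 \delta^{k+2l}\|\nabla_y^k\partial_t^lb\|_{L^\infty(\Sigma)}\lesssim1,\qquad
 \delta^{k+2l}\|\nabla_y^k\partial_t^lb\|_{L^2(\Sigma)}\lesssim\delta^{1/2}c_j,
\end{equation}
as well as $\|b-\nu_\Gamma\|_{L^2(\Sigma)}\lesssim\delta^{1/2}c_j$. The same
bounds \eqref{bb} hold for $\beta:=\sqrt b$, by the chain rule. We regard $b$
as independent of $z$ in the collar. Then \eqref{hardy} gives
\begin{equation}\label{nub}
 \|\nu-b\|_z\lesssim\delta^{1/2}c_j\,(1+z/\delta).
\end{equation}

\smallskip\noindent{\sl Step 2: the profile.} Let $\lambda(\omega)$ be the
square root of $-i\omega$ with positive real part, where $\partial_t$ has
symbol $i\omega$. For $\zeta\ge0$, let $\Psi(t,y,\zeta)$ be obtained by
applying to $M_j\bg(\cdot,y)$ the multiplier in time
\[
 -\big(\chi(\delta^2\omega)-\chi(4\delta^2\omega)\big)
 \frac{e^{-\zeta\lambda(\omega)}}{\lambda(\omega)}.
\]
The field $\Psi$ is real and tangential, and
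\begin{equation}\label{heat}
 \partial_t\Psi+\partial_\zeta^2\Psi=0,\qquad
 \partial_\zeta\Psi|_{\zeta=0}=\bg_j'.
\end{equation}
The multiplier is supported in $\{1/8\le\delta^2|\omega|\le1\}$, where
${\rm Re}\,\lambda\ge1/(4\delta)$. We rescale $\omega$ and integrate by parts
twice in the formula for its kernel. With
$\varrho_\delta(t):=\delta^{-2}(1+|t|/\delta^2)^{-2}$, this gives
\begin{equation}\label{psi}
 |\nabla_y^k\partial_t^l\partial_\zeta^i\Psi(t,y,\zeta)|\lesssim
 \delta^{1-2l-i}e^{-\zeta/(5\delta)}
 \big(\varrho_\delta*|\nabla_y^kM_j\bg(\cdot,y)|\big)(t).
\end{equation}
By \eqref{moll} and \eqref{gb}, the last factor is $\lesssim\delta^{-k}$
pointwise. If $k\ge1$, its $L^2(\Sigma)$ norm is
$\lesssim\delta^{2/3-k}\le\delta^{1/2-k}c_j$.

We now introduce two classes of smooth functions $F(t,y,z)$ depending on $j$.
We write $F\in\cO^a$ if, for all $k,l,i\ge0$ and some $\sigma>0$ independent
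of $j$,
\[
 |\nabla_y^k\partial_t^l\partial_z^iF|\lesssim\delta^{a-k-2l-i}e^{-\sigma z/\delta}.
\]
We write $F\in\cN^a$ if in addition
\[
 \|\nabla_y^k\partial_t^l\partial_z^iF\|_z\lesssim
 \delta^{1/2}c_j\,\delta^{a-k-2l-i}e^{-\sigma z/\delta}.
\]
The constants may depend on $k,l,i$. Both classes are stable under
multiplication by fixed smooth functions, and $\cO^{a+1}\subset\cN^a$. The
definition of $e_j$ and \eqref{hardy} show that
\begin{equation}\label{negl}
 \iQ|\nabla\bu|\,|F|\lesssim c_je_j\ \ \text{if }F\in\cN^{-1},\qquad
 \iQ|\bu|\,|F|\lesssim c_je_j\ \ \text{if }F\in\cN^{-2}.
\end{equation}

Define
\[
 \bA:=\chi(z/z_0)\,\beta\,\Psi(t,y,z/\beta),\qquad\bW:=\partial_z\bA,\qquad
 \bphi:=\curl(\bA\times\bn)=\bW+\cR\bA.
\]
We claim that
\begin{equation}\label{cl}
 \bA\in\cO^1,\qquad\nabla_y\bA\in\cN^0,\qquad\cR\bA\in\cN^0,\qquad
 \partial_t\bW+b\,\partial_z^2\bW\in\cN^{-2}.
\end{equation}
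Terms in which $\chi(z/z_0)$ is differentiated live in $\{z\ge z_0/2\}$. They
are exponentially small in $1/\delta$ and belong to every $\cN^a$. Any other
term in a derivative of $\bA$ is a product of a power of $\beta$, a power of
$\zeta=z/\beta$, derivatives of $\beta$, and one derivative of $\Psi$. The
pointwise bounds in \eqref{bb} and \eqref{psi} give $\bA\in\cO^1$, because
powers of $\zeta/\delta$ are absorbed by the exponential.

In a derivative of $\nabla_y\bA$, each such term contains either a derivative
of $\beta$ of positive order or a derivative of $\Psi$ with $k\ge1$. We
estimate this factor in $L^2(\Sigma)$ and the others in $L^\infty$. This gives
$\nabla_y\bA\in\cN^0$, and hence $\cR\bA\in\cN^0$.

Finally, for $z\le z_0/2$ we have $\bW=\partial_\zeta\Psi(t,y,z/\beta)$. Since
$b=\beta^2$, \eqref{heat} gives
\[
 \partial_t\bW+b\,\partial_z^2\bW
 =-\frac{\partial_t\beta}\beta\,\zeta\,\partial_\zeta^2\Psi.
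\]
This contains a derivative of $\beta$, and so belongs to $\cN^{-2}$. The claim
is proved.

\smallskip\noindent{\sl Step 3: cancellation of the leading terms.} With the
convention $(\nabla\bphi)_{ik}=\partial_k\phi_i$, \eqref{cl} implies
\[
 \bphi_t-\partial_t\bW\in\cN^{-2},\qquad
 \nabla\bphi-\partial_z\bW\otimes\bn\in\cN^{-1}.
\]
These remainders are controlled by \eqref{negl}. By \eqref{nub} and
$\partial_z\bW\in\cO^{-1}$, we also have
\[
 \iQ|\nu-b|\,|\nabla\bu|\,|\partial_z\bW|\lesssim
 \delta^{-1/2}c_j\int_0^{z_0}\Big(1+\frac z\delta\Big)e^{-\sigma z/\delta}
 \|\nabla\bu\|_z\,dz\lesssim c_je_j.
\]
Put $\bX:=b\,\partial_z\bW$. Up to an error $O(c_je_j)$, the integral
$\iQ(\bu\cdot\bphi_t-\bS:\nabla\bphi)$ is therefore equal to
\[
 \iQ\big(\bu\cdot\partial_t\bW-2D\bu:(\bX\otimes\bn)\big)
 =\iQ\bu\cdot\big(\partial_t\bW+\dive(\bX\otimes\bn+\bn\otimes\bX)\big),
\]
where we used $\bu|_\Gamma={\bf 0}$. Now
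\[
 \dive(\bX\otimes\bn+\bn\otimes\bX)
 =b\,\partial_z^2\bW+\bX\dive\bn+(\bX\cdot\nabla)\bn+\bn\dive\bX.
\]
The field $\bX$ is tangential, $\bX\in\cO^{-1}\subset\cN^{-2}$, and
$\nabla_y\bX\in\cN^{-2}$ by \eqref{bb} and \eqref{cl}. So the last three terms
belong to $\cN^{-2}$. By \eqref{cl} and \eqref{negl}, the whole integral is
$O(c_je_j)$. Finally, $\bphi\in\cO^0$ gives
$\sup_t\|\bphi(t)\|_{L^3}\lesssim\delta^{1/3}$, which bounds the lower order
terms. Altogether,
\begin{equation}\label{s3}
 |\Lambda(\bphi)|\lesssim c_je_j+\delta^{1/3}K.
\end{equation}

\smallskip\noindent{\sl Step 4: correction of the boundary value.} On $\Gamma$
we have $\bphi=\bg_j'+\cR\bA$, and this need not be tangential. Let
$\nabla h$ be the gradient part of $\bphi$ in the Helmholtz decomposition.
Since $\dive\bphi=0$,
\[
 \Delta h=0\ \text{ in }\Omega,\qquad
 \partial_\bn h=N:=(\cR\bA\cdot\bn)|_\Gamma.
\]
The field $\bphi-\nabla h$ is solenoidal. Its boundary value is
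$\bg_j'+\widetilde\bg$, where $\widetilde\bg:=(\cR\bA-\nabla h)|_\Gamma$ is
tangential. Hence
\begin{equation}\label{split}
 \cF(\bg_j')=\Lambda(\bphi)-\Lambda(\nabla h)-\cF(\widetilde\bg).
\end{equation}

We apply (E2) to $h$ and to $\partial_th$, and use $\cR\bA\in\cN^0$. This gives
$|\widetilde\bg|_\delta\lesssim\delta^{1/2}c_j$ and
$[\widetilde\bg]_\delta\lesssim1$. By Lemma~\ref{lem:crude},
\begin{equation}\label{s4}
 |\cF(\widetilde\bg)|\lesssim c_je_j+\delta^{1/3}K.
\end{equation}

It remains to estimate $\Lambda(\nabla h)$. By (E2),
$\|\nabla h\|_{L^2(\Sigma)}\lesssim\delta^{1/2}c_j$ and
$\|\nabla_y\nabla h\|_{L^2(\Sigma)}\lesssim\delta^{-1/2}c_j$. Since
$\Delta h=0$, the latter bound holds for the full Hessian on $\Sigma$. We
apply (E3) to the components of $\nabla h$ when $z\ge\delta$, and to those of
$\nabla^2h$ when $z<\delta$. We obtain
\[
 \|\nabla^2h\|_z\lesssim\frac{\delta^{1/2}c_j}{z+\delta},\qquad
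 \|\nabla^2h\|_{L^2((0,T)\times\{d>z_0\})}\lesssim\delta^{1/2}c_j.
\]
Consequently $\iQ|\bS||\nabla^2h|\lesssim c_je_j$. By (E1),
$\|\nabla h(t)\|_{L^3}\lesssim\|\bphi(t)\|_{L^3}\lesssim\delta^{1/3}$. So
\eqref{grad} gives $|\Lambda(\nabla h)|\lesssim c_je_j+\delta^{1/3}K$. Together
with \eqref{s3}--\eqref{s4}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pre}}

Take $\nu=\nu(\theta)$ and $\bff=-\bu\cdot\nabla\bu\in L^1L^{3/2}$. Then
\eqref{stokes} follows from \eqref{wf1} for solenoidal fields and from the
weak continuity of $\bu$. By Lemma~\ref{lem:wall},
Proposition~\ref{prop:layer} applies. Hence $q$ is harmonic and belongs to
$L^1L^s$ for all $s<3/2$, while $p_N\in L^{5/3}(Q)$ by \eqref{pN}. Relation
\eqref{mom} is \eqref{wf1} for test fields vanishing near $t=0$. The general
case follows by a cutoff in time, because $p\in L^1(Q)$ and $\bu$ is weakly
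continuous.

Since $\bu\in L^{10/3}(Q)$, we have $p_N\bu\in L^1(Q)$. On a Whitney ball $B$
of radius $r$, the mean value property gives
$r\|q\|_{L^2(B)}\lesssim\|q\|_{L^{6/5}(2B)}$. Summing over a Whitney covering,
we find $\|d\,q\|_{L^2(\Omega)}\lesssim\|q\|_{L^{6/5}(\Omega)}$. Thus
$d\,q\in L^1L^2$ and $d\,q\,\bu\in L^1(Q)$.\qed

\section{Weak sequential stability}\label{sec:wss}

We now prove Theorem~\ref{thm:main} by letting $\eps\searrow0$ along a
suitable sequence. By \eqref{b1} and \eqref{b4}, the velocities are
relatively compact in $L^2(Q)$. By \eqref{a1}, their time derivatives are
bounded in $L^{4/3}(0,T;V')$. Hence
\[
 \bu_\eps\to\bu\quad\text{weakly in }L^2(0,T;V),\quad\text{in }C_w([0,T];H),
 \quad\text{and strongly in }L^r(Q),\ r<\tfrac{10}3,
\]
and $\bu\in\cX$. The fields $\bv_\eps$ have the same strong limit.

By \eqref{a2}, \eqref{b1} and \eqref{b3}, $\partial_t\theta_\eps$ is bounded
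in $L^1(0,T;H^{-3}(\Omega))$. The Aubin--Lions--Simon lemma \cite{Sim87} gives
\[
 \theta_\eps\to\theta\quad\text{a.e.\ and strongly in }L^r(Q),\ r<\tfrac53,
\]
and $\nabla\theta_\eps\to\nabla\theta$ weakly in $L^r(Q)$ for $1<r<5/4$. By
\eqref{b2} and Fatou's lemma, $\theta>0$ a.e., and
$\ell_\eps\to\ell=\log\theta$ weakly in $L^2(0,T;H^1(\Omega))$. It follows that
$\nu_\eps\to\nu(\theta)$ and $\kappa_\eps\to\kappa(\theta)$ in every $L^r(Q)$
with $r<\infty$, and a.e.\ along a subsequence. Therefore
$\bS_\eps\to\bS=2\nu(\theta)D\bu$ weakly in $L^2(Q)$, and
$\bv_\eps\cdot\nabla\bu_\eps\to\bu\cdot\nabla\bu$ weakly in $L^{5/4}(Q)$. This
proves \eqref{reg1}--\eqref{reg3}, as well as \eqref{wf1} for solenoidal
fields.

\subsection{Proof of the entropy inequality}

Test \eqref{a4} with a nonnegative
$\psi\in C_c^\infty([0,T)\times\overline\Omega)$. The terms on the left
converge by the above. The sequences
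\[
 (\psi\nu_\eps/\theta_\eps)^{1/2}D\bu_\eps\qquad\text{and}\qquad
 (\psi\kappa_\eps)^{1/2}\nabla\ell_\eps
\]
are bounded in $L^2(Q)$ by \eqref{b2}. Each is the product of an a.e.\
convergent factor and a weakly convergent one. By Egorov's theorem they
converge weakly to the corresponding products of the limits. Lower
semicontinuity of the norm then gives \eqref{wf3}.

Theorem~\ref{thm:pre} now applies to $(\bu,\theta)$. It provides the pressure
$p=p_N+q$, with \eqref{reg4}, \eqref{wf1} and $p\in L^1L^s$ for all $s<3/2$.

\subsection{Limit of the total energy balance}

Test \eqref{a3} with $\psi\in C_c^\infty([0,T)\times\overline\Omega)$. Since
$3<\frac{10}3$ and $\frac35+\frac3{10}<1$, both $E_\eps$ and $E_\eps\bv_\eps$
converge strongly in $L^1(Q)$. The terms $\bS_\eps\bu_\eps$ and
$\kappa_\eps\nabla\theta_\eps$ converge weakly in $L^1(Q)$. It remains to treat
$\iQ p_\eps\xi_\eps$, where $\xi_\eps:=\bu_\eps\cdot\nabla\psi$. By \eqref{b4},
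$\xi_\eps$ is bounded in $\cX$. It converges to $\xi:=\bu\cdot\nabla\psi$
strongly in $L^{5/2}(Q)$.

We apply Proposition~\ref{prop:series} to \eqref{a1}, with $\nu=\nu_\eps$ and
$\bff=-\bv_\eps\cdot\nabla\bu_\eps$. The corresponding $K$ is bounded
uniformly in $\eps$, and no regularity of $\nu_\eps$ is needed. The pressure
$p_\eps$ satisfies \eqref{mom} and has zero mean, so it is the functional
\eqref{defp}. Hence
\begin{equation}\label{serieseps}
 \iQ p_\eps\xi_\eps=\iQ p_{N,\eps}\,\xi_\eps+\sum_j\iQ q_{j,\eps}\,\xi_\eps.
\end{equation}
Indeed, this identity holds for test functions in $\cT$. Any element of $\cX$
is the limit in $L^{5/2}(Q)$ of a sequence in $\cT$ that is bounded in $\cX$:
it suffices to cut off near $t=0$ and $t=T$ and to mollify. The identity
passes to this limit by \eqref{pN} and \eqref{tail}.

By \eqref{pN}, $p_{N,\eps}\to p_N$ weakly in $L^{5/3}(Q)$. The convergences
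established above give $\Lambda_\eps(\bphi)\to\Lambda(\bphi)$ for every smooth
$\bphi$, and hence $\cF_\eps(\bg)\to\cF(\bg)$ for every smooth tangential
$\bg$. For fixed $j$, the functions $q_{j,\eps}$ are bounded in
$L^\infty L^2$, so they converge to $q_j$ weakly in $L^2(Q)$. Thus each term
of \eqref{serieseps} converges. By \eqref{tail}, the series is dominated by
$C\sum_j\delta_j^{1/6}$. We conclude that
\begin{equation}\label{limp}
 \lim_{\eps\searrow0}\iQ p_\eps\,\bu_\eps\cdot\nabla\psi
 =\iQ p_N\,\xi+\sum_j\iQ q_j\,\xi.
\end{equation}

Finally, we identify the right-hand side. Let
$\xi^\eta:=\xi\,{\bf 1}_{\{d>\eta\}}$. By Proposition~\ref{prop:layer}, the
series $\sum_jq_j$ converges to $q$ in $L^1L^{6/5}$. Its terms are harmonic,
so it also converges in $L^1(0,T;L^2(\{d>\eta\}))$. Since
$\xi\in L^\infty L^2$,
\[
 \iQ p\,\xi^\eta=\iQ p_N\,\xi^\eta+\sum_j\iQ q_j\,\xi^\eta.
\]
We have $\|\xi^\eta\|_\cX\le\|\xi\|_\cX$, and $\xi^\eta\to\xi$ in $L^{5/2}(Q)$.
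Using \eqref{tail} once more, we see that $\lim_{\eta\searrow0}\iQ p\,\xi^\eta$
exists and equals the right-hand side of \eqref{limp}. This gives \eqref{wf2}
and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
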